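\documentclass[english]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\uu}{\underline{u}}
\newcommand{\uw}{\underline{w}}

\begin{document}
\title{A short proof of the Cohn-Vossen theorem for locally conformally flat manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of S.~Ma's formula for the limit of the normalized scalar
curvature integral on a complete noncompact locally conformally flat manifold with
nonnegative Ricci curvature. The proof rests on one energy inequality for the
difference between an $n$-superharmonic function and its minimum over spheres.
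The same inequality yields Ma's singularity estimate, volume growth formula and
gap theorem.
\end{abstract}

\section{Introduction}

A complete noncompact surface with Gaussian curvature $K\ge0$ satisfies the
Cohn-Vossen inequality \cite{CV1935}
\[
\int_M K\,d\mu_g\le 2\pi\chi(M).
\]
Huber \cite{Hu1957} approached it through subharmonic functions, and Finn
\cite{Fi1965} expressed the deficit by the isoperimetric ratios of the ends.

Throughout, $B^g_l(p)$ is a geodesic ball and $B(x,r)$ is a Euclidean ball.
We write $V_g$ for volume, $R_g$ for scalar curvature, and
$\omega_n=|\Sp|/n$. The asymptotic volume ratio is
\[
\nu=\lim_{l\to\infty}\frac{V_g(B^g_l(p))}{\omega_n l^n}.
\]

Yau \cite{Yau1992} asked whether $l^{2-n}\int_{B^g_l(p)}R_g\,d\mu_g$ stays bounded
as $l\to\infty$ on every complete noncompact manifold with $Ric_g\ge0$. In
dimension three this holds if there is a pole \cite{Xu2024}, or if $R_g$ lies
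between two positive constants \cite{MW2025}. Under nonnegative sectional curvature
the limit exists in all dimensions \cite{Xu2026b}. In general the answer is negative,
by the examples of Hao and Zhu \cite{HZ2026} and of Xu \cite{Xu2026a}.

For locally conformally flat manifolds, a $Q$-curvature version of the inequality
goes back to \cite{CQY2000}. Deng \cite{De2026} treated Yau's question for conformal
metrics on $\R^n$ that are radial near infinity. S.~Ma \cite{Ma2026} settled it for
the whole class and computed the limit.

A related problem is to deduce flatness from the decay of
\[
\mathcal K(l)=\frac{l^2}{V_g(B^g_l(p))}\int_{B^g_l(p)}R_g\,d\mu_g .
\]
See \cite{Ni2012} for the K\"ahler case. For locally conformally flat manifolds,
\cite{CZ2002,Ma2016,HL2025} obtained such gap theorems from one of the conditions
\begin{equation}\label{decay}
\lim_{l\to\infty}\mathcal K(l)=0,\qquad \int_0^\infty \mathcal K(l)\,\frac{dl}{l}<\infty,
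\end{equation}
together with further hypotheses, which \cite{Ma2026} removed.

The four theorems below are due to S.~Ma \cite{Ma2026}. Our contribution is their
proof, and our main object is Theorem \ref{thm3}.

The first theorem, proved in Section 2, extends a result of Hayman \cite{Ha1960}.
A \emph{strong $\mathcal E$-set} is a countable union of balls $B(x_j,r_j)$ with
$r_j<|x_j|$ such that, for some $\eta>0$,
\begin{equation}\label{Eset}
\sum_j\Big(\log\frac{|x_j|}{r_j}\Big)^{1-n-\eta}<\infty .
\end{equation}

\begin{thm}\label{thm1}
Let $u\ge0$ be $n$-superharmonic in $B(0,1)\subset\R^n$, $n\ge2$. There is a strong
$\mathcal E$-set $E$, with any prescribed $\eta>0$, such that
\[
u(x)-\inf_{|y|=|x|}u(y)\to0\qquad\text{as }x\to0,\ x\notin E.
\]
\end{thm}

The second, proved in Section 3, determines the volume growth.

\begin{thm}\label{thm2}
Let $g=e^{2w}|dx|^2$ be a complete metric on $\R^n$, $n\ge2$, with $Ric_g\ge0$. Then
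\[
m:=-\liminf_{x\to\infty}\frac{w(x)}{\log|x|}\in[0,1]
\qquad\text{and}\qquad \nu=(1-m)^{n-1}.
\]
\end{thm}

The last two are proved in Section 4.

\begin{thm}\label{thm3}
Let $(M^n,g)$, $n\ge3$, be complete, noncompact and locally conformally flat, with
$Ric_g\ge0$. For every $p\in M$ the limit
\[
\lim_{l\to\infty}l^{2-n}\int_{B^g_l(p)}R_g\,d\mu_g
\]
exists. For $n>3$ it equals $(n-1)(\nu^{\frac{n-3}{n-1}}-\nu)|\Sp|$. For $n=3$ it equals
\begin{itemize}
\item $0$, if $M$ is flat;
\item $16\pi/|\pi_1(M)|$, if the universal cover is a round cylinder
$\R\times\mathbb S^2_r$, in which case $\pi_1(M)$ is finite;
\item $8\pi(1-\nu)$ in all other cases.
\end{itemize}
\end{thm}

\begin{thm}\label{thm4}
Let $(M^n,g)$ be as in Theorem \ref{thm3}. If $\liminf_{l\to\infty}\mathcal K(l)=0$,
then $g$ is flat. In particular, either condition in \eqref{decay} implies flatness.
\end{thm}

We keep two ideas from the earlier work. One is the observation of Ma and Qing
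\cite{MQ2021} that $Ric_g\ge0$ makes $w$ $n$-superharmonic. The other is the
comparison in \cite{Ma2026} of $g$ with the radial metric defined by the minimum
$\uw$ of $w$ over spheres. To our knowledge \cite{Ma2026} contains the only earlier
proof of Theorem \ref{thm3}. It first derives Theorem \ref{thm1} from Wolff potential
estimates, compactness of renormalized solutions and a classification of blow-up
limits. It then estimates volume, length, energy and area separately over the
exceptional balls. Cai and Lai \cite{CL2026} gave another argument for the weaker
relation $\log d_g(0,x)/\log|x|\to1-m$ when $\nu>0$, again using Wolff potentials.

Our argument works directly with $h=w-\uw$ on the cylinder $\R\times\Sp$. The
function $\uw$ is concave with bounded slope, so $\Delta_n\uw$ has finite total mass.
Moreover $h\ge0$, and $h$ vanishes somewhere on every sphere. Testing the inequality
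$\Delta_nw\le0$ with two functions of $h$ then shows that $e^h\to1$ in every $L^q$ and
$\nabla h\to0$ in $L^p$, $p<n$, on annuli tending to infinity. This suffices to pass
to the limit in distance, volume and scalar curvature. The geometric theorems need no
exceptional set, no nonlinear potential and no analytic result of \cite{MQ2021,Ma2026}.

The individual devices are classical. Logarithmic test functions are standard for
supersolutions \cite[Chapter 3]{HKM1993}. The Sobolev embedding on spheres is used as
in Gehring's oscillation lemma \cite{Ge1962}. Energy bounds for truncations come from
the theory of equations with $L^1$ data \cite{BBG1995}, and exponential integrability
for small mass is the phenomenon found by Brezis and Merle \cite{BM1991}. The covering
in Section 2.3 adapts the usual comparison of capacity with Hausdorff content
\cite[Section 5.1]{AH1996}.

\section{Singularity estimates for $n$-superharmonic functions}

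Let $n\ge2$. Give $\R\times\Sp$ the product metric and coordinates $(t,\theta)$, and put
\[
Z_{b,c}=(b,c)\times\Sp,\qquad Q_T=Z_{T,T+1}.
\]
Unless stated otherwise, gradients and integrals refer to this metric. Let
$\mathcal A(\xi)=|\xi|^{n-2}\xi$. By a \emph{supersolution} we mean a continuous
function $u\in W^{1,n}_{loc}$ such that
\[
\int\mathcal A(\nabla u)\cdot\nabla\phi\ge0
\]
for all compactly supported $0\le\phi\in W^{1,n}$. This condition is conformally
invariant, so the substitutions $x=e^{\pm t}\theta$ preserve it. We write
\[
\uu(t)=\min_\theta u(t,\theta),\qquad h=u-\uu\ge0,\qquad f=\log(1+h).
\]

We use three standard facts. The first is the pair of elementary inequalities
\begin{equation}\label{vector}
\begin{split}
(\mathcal A(\xi+\xi')-\mathcal A(\xi))\cdot\xi'&\ge2^{2-n}|\xi'|^n,\\
|\mathcal A(\xi+\xi')-\mathcal A(\xi)|&\le(n-1)(|\xi|+|\xi'|)^{n-2}|\xi'|.
\end{split}
\end{equation}
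The second is Morrey's inequality $\osc_{\Sp}F\le C\|\nabla F\|_{L^n(\Sp)}$, which
holds because $n>\dim\Sp$. Integrating its $n$th power in $t$ gives
\begin{equation}\label{slice}
\int_{Z_{b,c}}|F|^n\le C(n)\int_{Z_{b,c}}|\nabla F|^n
\end{equation}
for every continuous $F\in W^{1,n}(Z_{b,c})$ that has a zero on each sphere
$\{t\}\times\Sp$. The third is Trudinger's inequality \cite{Tr1967}: there are
$c_0,C>0$, depending only on $n$, such that
\begin{equation}\label{trudinger}
\int_{Q_T}\exp\Big(c_0\big(|F|/N\big)^{\frac n{n-1}}\Big)\le C
\qquad\text{whenever }\|F\|_{W^{1,n}(Q_T)}\le N .
\end{equation}

\subsection{The energy inequality}

We begin with Hadamard's three spheres theorem.

\begin{lem}\label{concave}
If $u$ is a supersolution on $Z_{b,c}$, then $\uu$ is concave.
\end{lem}

\begin{proof}
Let $\ell(t)$ be affine, with $\ell<\uu$ at $t_1$ and $t_2$. Then $\phi=(\ell-u)_+$ has
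compact support in $Z_{t_1,t_2}$, and $\int\mathcal A(\nabla\ell)\cdot\nabla\phi=0$.
By \eqref{vector},
\[
0\le\int(\mathcal A(\nabla u)-\mathcal A(\nabla\ell))\cdot\nabla\phi
\le-2^{2-n}\int|\nabla\phi|^n .
\]
Hence $\phi=0$, that is, $\ell\le\uu$ on $[t_1,t_2]$.
\end{proof}

In particular $h\in W^{1,n}_{loc}$. Below, $\uu'$ denotes the right derivative.

\begin{lem}\label{energy}
Let $J$ be a compact interval, let $u$ be a supersolution near $J\times\Sp$, and
suppose $|\uu'|\le K$ on $J$. Let $\chi:\R\to[0,1]$ be Lipschitz and supported in $J$.
Let $\psi:[0,\infty)\to[0,1]$ be Lipschitz, piecewise $C^1$ and nonincreasing. Then,
with $\chi=\chi(t)$ and $C=C(n,K)$,
\begin{equation}\label{main}
\int\chi\,|\psi'(h)|\,|\nabla h|^n
\le C\osc_J\uu'+C\int|\chi'|\,\psi(h)\big(|\nabla h|+|\nabla h|^{n-1}\big).
\end{equation}
\end{lem}

\begin{proof}
Put $\phi=\chi\psi(h)$ and $\Phi(t)=\int_{\Sp}\phi\,d\theta$. Then $0\le\Phi\le|\Sp|$,
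and $\Phi$ vanishes at the ends of $J$. The function $P=|\uu'|^{n-2}\uu'$ is
nonincreasing, so
\[
\int\mathcal A(\nabla\uu)\cdot\nabla\phi=\int_JP\,\Phi'\,dt
=\int_J\Phi\,d(-P)\le C\osc_J\uu'.
\]
Subtract this from $\int\mathcal A(\nabla u)\cdot\nabla\phi\ge0$. With
$D=\mathcal A(\nabla u)-\mathcal A(\nabla\uu)$ we get
\[
\int\chi\,|\psi'(h)|\,D\cdot\nabla h\le C\osc_J\uu'+\int|\chi'|\,\psi(h)\,|D| .
\]
Finally, \eqref{vector} gives $D\cdot\nabla h\ge2^{2-n}|\nabla h|^n$ and
$|D|\le C(|\nabla h|+|\nabla h|^{n-1})$.
\end{proof}

\subsection{Main singularity estimates}

The constant in the next lemma does not depend on the length of the cylinder.

\begin{lem}\label{loglemma}
Under the assumptions of Lemma \ref{energy} with $J=[b-1,c+1]$,
\[
\|f\|_{W^{1,n}(Z_{b,c})}\le C(n,K).
\]
\end{lem}

\begin{proof}
Let $\zeta(t)$ equal $1$ on $[b,c]$, vanish outside $J$, and be affine on the two
remaining unit intervals. Take $\chi=\zeta^n$ and $\psi(h)=(1+h)^{1-n}$ in
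\eqref{main}. Since $\nabla f=\nabla h/(1+h)$, we obtain
\[
\int\zeta^n|\nabla f|^n\le C+C\int|\zeta'|\big(1+(\zeta|\nabla f|)^{n-1}\big)
\le C+\frac12\int\zeta^n|\nabla f|^n .
\]
The last step uses Young's inequality and $\int|\zeta'|=\int|\zeta'|^n=2|\Sp|$.
This bounds $\nabla f$ in $L^n(Z_{b,c})$, and \eqref{slice} bounds $f$.
\end{proof}

The geometric theorems use only Lemma \ref{concave} and the following proposition.

\begin{prop}\label{key}
Let $u$ be a supersolution on $Z_{0,\infty}$ with $u\ge-C(1+t)$. Then for all $q>0$
and $1\le p<n$,
\[
\int_{Q_T}(e^{qh}-1)\to0\quad\text{and}\quad
\int_{Q_T}e^{qh}|\nabla h|^p\to0\qquad\text{as }T\to\infty .
\]
\end{prop}

\begin{proof}
By concavity and the lower bound, $\uu'$ decreases to a finite limit, so it is bounded
on $[1,\infty)$. Lemma \ref{loglemma} gives $f\in W^{1,n}(Z_{2,\infty})$, and hence
$\|f\|_{W^{1,n}(Q_T)}\to0$. By \eqref{trudinger}, $e^f$ is bounded in each $L^q(Q_T)$
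for $T\ge2$. Since $\nabla h=e^f\nabla f$, H\"older's inequality yields
\begin{equation}\label{grad}
\|\nabla h\|_{L^p(Q_T)}\to0\qquad(1\le p<n).
\end{equation}

Now apply \eqref{main} with $J=[T-1,T+2]$ and $\psi(h)=(1-h/k)_+$, where $k>0$. Choose
$\chi=1$ on $[T,T+1]$ with $|\chi'|\le1$. Because $\psi\le1$, the right side tends to
zero uniformly in $k$, by \eqref{grad} and the convergence of $\uu'$. Together with
\eqref{slice}, this gives
\[
\|\min(h,k)\|^n_{W^{1,n}(Q_T)}\le\varepsilon(T)\,k\qquad\text{for all }k>0,
\]
where $0<\varepsilon(T)\to0$. Apply \eqref{trudinger} to $\min(h,k)$ with
$N=(\varepsilon(T)k)^{1/n}$. We find
\[
{\rm meas}\big(Q_T\cap\{h\ge k\}\big)\le Ce^{-\Lambda k},\qquad
\Lambda=c_0\,\varepsilon(T)^{-\frac1{n-1}}\to\infty .
\]
Therefore, for large $T$,
\[
\int_{Q_T}(e^{qh}-1)\le Cq\int_0^\infty e^{(q-\Lambda)k}\,dk=\frac{Cq}{\Lambda-q}\to0 .
\]
The second limit follows from the first, \eqref{grad} and H\"older's inequality.
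\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

This subsection is not needed for the rest of the paper. Recall from
\cite[Chapter 7]{HKM1993} that an $n$-superharmonic function is lower semicontinuous
and finite on a dense set. On each relatively compact open set it is the pointwise
limit of an increasing sequence of continuous supersolutions.

Put $x=e^{-t}\theta$, fix $c>2$, and choose such a sequence $u_j\uparrow u$ on
$Z_{1/2,c+2}$. Since spheres are compact, $\uu_j\uparrow\uu$. The $\uu_j$ are concave,
so if $\uu$ were infinite at one point, it would be infinite on an interval. This is
impossible. As $c$ is arbitrary, $\uu$ is finite, concave and nonnegative on
$(1/2,\infty)$. Hence $0\le\uu'\le K$ on $[3/4,\infty)$ for some $K$.

By concavity and pointwise convergence, $|\uu_j'|\le K+1$ on $[1,c+1]$ for large $j$.
Apply Lemma \ref{loglemma} to $u_j$, and let $j\to\infty$ and then $c\to\infty$. We get
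$f\in W^{1,n}(Z_{2,\infty})$. In Euclidean terms, which we use for the rest of this
subsection,
\begin{equation}\label{G}
G(y):=|\nabla f(y)|+\frac{f(y)}{|y|}\in L^n\big(B(0,e^{-2})\big).
\end{equation}

For $0<|x|<e^{-3}$ and $i\ge1$, let $D_i(x)=B(x,e^{-2^i}|x|)$. Since $f$ is lower
semicontinuous, $f(x)$ is at most the lower limit, as $s\to0$, of the mean of $f$ over
$B(x,s)$. The $s$-derivative of this mean is bounded in absolute value by the mean of
$|\nabla f|$. Integrating in $s$ up to the radius of $D_1(x)$ gives the first
inequality in
\begin{equation}\label{pointwise}
f(x)\le C\int_{D_1(x)}\frac{G(y)\,dy}{|x-y|^{n-1}}
\le C\sum_{i\ge1}\Big(2^{i(n-1)}\int_{D_i(x)}G^n\,dy\Big)^{1/n}.
\end{equation}
The second is H\"older's inequality on each ring $D_i\setminus D_{i+1}$, over which
$|x-y|^{-n}$ has integral $2^i|\Sp|$.

Choose a weight $W\ge1$ with $W(y)\to\infty$ as $y\to0$, such that the measure
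$\lambda=WG^n\,dy$ is still finite on $B(0,e^{-2})$. Fix $\eta>0$, and call $D_i(x)$
\emph{heavy} if $\lambda(D_i(x))>2^{-i(n-1+\eta)}$. By Vitali's covering lemma, there
are disjoint heavy balls $D_{i_j}(x_j)$ whose fivefold dilates $B(x_j,r_j)$ cover all
heavy balls. Let $E$ be the union of these dilates. We have
\[
\log\frac{|x_j|}{r_j}=2^{i_j}-\log5\ge\frac{2^{i_j}}6,
\]
so the sum in \eqref{Eset} is at most $C\sum_j\lambda(D_{i_j}(x_j))<\infty$. If
$x\notin E$, then no $D_i(x)$ is heavy, and \eqref{pointwise} gives
\[
f(x)\le C\Big(\inf_{D_1(x)}W\Big)^{-1/n}\sum_{i\ge1}2^{-i\eta/n}\to0
\qquad\text{as }x\to0 .
\]
Thus $h(x)\to0$ outside $E$. \qed

\begin{rem}
The capacity form of the theorem in \cite[Section 2.2]{Ma2026} also follows from
\eqref{G}. Let
\[
A_j=\{2^{-j-1}\le|x|\le2^{-j}\},\qquad A_j^*=\{2^{-j-2}<|x|<2^{-j+1}\}.
\]
For large $j$, choose $\delta_j\downarrow0$ with
$\sum_j\delta_j^{-n}\int_{A_j^*}G^n<\infty$. The set $\{f>\delta_j\}$ is open, so
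testing with a cutoff of $f/\delta_j$ shows that
$\sum_j{\rm cap}_n(A_j\cap\{f>\delta_j\},A_j^*)<\infty$.
\end{rem}

\section{Volume growth ratio estimate}

Let $g=e^{2w}|dx|^2$ be complete with $Ric_g\ge0$, and put $x=e^t\theta$. In Euclidean
coordinates,
\[
Ric_g=-(n-2)(\nabla^2w-dw\otimes dw)-\big(\Delta w+(n-2)|\nabla w|^2\big)|dx|^2 .
\]
Evaluating on $\nabla w$ gives $\Delta_nw={\rm div}(|\nabla w|^{n-2}\nabla w)\le0$.
Thus $w$ is a supersolution on $\R\times\Sp$. We also have
\begin{equation}\label{lower}
w\ge-2t-C\qquad\text{for }t\ge0 .
\end{equation}
Indeed, for $n\ge3$ the positive function $e^{(n-2)w/2}$ is superharmonic because
$R_g\ge0$. By the maximum principle it dominates a positive multiple of $|x|^{2-n}$ on
$|x|\ge1$. For $n=2$, which occurs only in Theorem \ref{thm2}, we use the Cheng--Yau
estimate \cite{CY1975}: when $Ric_g\ge0$, a positive harmonic function $F$ on a unit
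geodesic ball satisfies $|\nabla^gF|_g\le CF$ at the center. Taking $F=t$ far from the
origin gives $e^{-w-t}\le Ct$, which implies \eqref{lower}.

The concave function $\uw$ tends to $w(0)$ as $t\to-\infty$, so it is nonincreasing.
By \eqref{lower}, $\uw'$ decreases to a limit $-m\in[-2,0]$. This $m$ is the number in
Theorem \ref{thm2}, and Proposition \ref{key} applies to $h=w-\uw$. Set
\[
\beta=1-m,\qquad a(t)=e^{t+\uw(t)},\qquad
I_k(T)=\int_{-\infty}^Ta^k\,dt,\qquad L=I_1 .
\]
Then
\begin{equation}\label{metric}
g=a^2e^{2h}(dt^2+g_{\Sp}),\qquad \Big|\frac{a'}a\Big|\le1,\qquad
\frac{a'}a\downarrow\beta .
\end{equation}
Integrating $a'\le a$ gives $a\le L$, and hence $L(T+1)\le eL(T)$. Let
$\Omega_T=\{|x|<e^T\}$.

\begin{lem}\label{sums}
We have $\beta\in[0,1]$ and $L(T)\to\infty$. For each integer $k\ge1$, as $T\to\infty$,
\begin{align}
\int_{Z_{-\infty,T}}(ae^h)^k&=\big(|\Sp|+o(1)\big)I_k(T),\label{sum1}\\
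I_k(T)&=\big(\beta^{k-1}+o(1)\big)\frac{L(T)^k}k,\label{sum2}
\end{align}
with the convention $0^0=1$.
\end{lem}

\begin{proof}
On a unit interval $a$ changes by a factor of at most $e$. So Proposition \ref{key} gives
\begin{equation}\label{local}
\int_{Q_T}(ae^h)^k=\big(|\Sp|+o(1)\big)\int_T^{T+1}a^k\,dt .
\end{equation}
By completeness, $\int_0^\infty ae^h\,dt=\infty$ for every $\theta$. Thus \eqref{local}
with $k=1$ forces $L(T)\to\infty$. It follows that $\beta\ge0$, since otherwise $a$
would decay exponentially. Hence $a$ is nondecreasing and every $I_k$ tends to infinity.
Summing \eqref{local} over $Q_{T-1},Q_{T-2},\dots$ down to a fixed height now proves
\eqref{sum1}.

Finally, $a(T)=\int_{-\infty}^T(a'/a)\,dL$ shows that $a/L\to\beta$. Substituting this
in $I_k=\int a^{k-1}\,dL$ gives \eqref{sum2}.
\end{proof}

\begin{lem}\label{distance}
For each $p\in\R^n$, we have $d_g(p,e^t\theta)/L(t)\to1$ as $t\to\infty$, uniformly
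in $\theta$.
\end{lem}

\begin{proof}
We may take $p=0$. Let $\rho=d_g(0,\cdot)$. Since $h\ge0$, every curve from $0$ to
$e^t\theta$ has length at least $L(t)$, so $\rho\ge L$. Using radial segments and
\eqref{sum1},
\[
\int_{\Sp}\rho(t,\theta)\,d\theta\le\int_{Z_{-\infty,t}}ae^h=\big(|\Sp|+o(1)\big)L(t).
\]
Thus $F_T=(\rho-L)/L(T)$ is nonnegative and $\int_{Q_T}F_T\to0$.

On $Q_T$ we have $|\nabla F_T|\le2ae^h/L(T)\le2e^{1+h}$, which is bounded in
$L^{2n}(Q_T)$ by Proposition \ref{key}. By Morrey's inequality, the $F_T$ have uniformly
bounded $C^{1/2}$ seminorms. Since they tend to zero in $L^1$, they tend to zero
uniformly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Lemma \ref{sums} gives $m\in[0,1]$ and, with $k=n$,
\begin{equation}\label{volume}
V_g(\Omega_T)=\big(|\Sp|+o(1)\big)I_n(T)=\big(\omega_n\beta^{n-1}+o(1)\big)L(T)^n .
\end{equation}
Define $T(l)$ by $L(T(l))=l$. By Lemma \ref{distance}, for each $\varepsilon\in(0,1)$
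and all large $l$,
\begin{equation}\label{balls}
\Omega_{T((1-\varepsilon)l)}\subset B^g_l(p)\subset\Omega_{T((1+\varepsilon)l)} .
\end{equation}
Hence $\nu=\beta^{n-1}$.
\end{proof}

\section{Proof of Theorems \ref{thm3} and \ref{thm4}}

From now on $n\ge3$. As in \cite{Ma2026}, the classification of Zhu \cite{Zh1994} and
Carron and Herzlich \cite{CH2006} reduces the problem to $\R^n$.

\begin{thm}[{\cite[Theorem A]{CH2006}}, noncompact case]\label{classification}
A complete noncompact locally conformally flat manifold of dimension $n\ge3$ with
$Ric\ge0$ is of exactly one of the following types:
\begin{enumerate}
\item nonflat and globally conformal to $\R^n$;
\item locally isometric to a round cylinder $\R\times\Sp_r$;
\item flat.
\end{enumerate}
\end{thm}

In Case 2, write $M=(\R\times\Sp_r)/\Gamma$. No element of $\Gamma$ acts on $\R$ by a
nonzero translation, since $M$ is noncompact. So $\Gamma$ fixes a point of $\R$. It
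preserves the sphere over that point and is therefore finite. The distance to this
sphere descends to $M$ and differs from $d_g(p,\cdot)$ by a bounded function. Hence
\[
V_g(B^g_l(p))=\frac{2r^{n-1}|\Sp|}{|\Gamma|}\,l+O(1),\qquad R_g=\frac{(n-1)(n-2)}{r^2}.
\]
Thus $\nu=0$, and the limit in Theorem \ref{thm3} is $0$ for $n>3$ and
$16\pi/|\Gamma|$ for $n=3$. Also $\mathcal K(l)\to\infty$, so the hypothesis of
Theorem \ref{thm4} excludes this case.

In Case 3 the limit is $0$. This agrees with the formula for $n>3$, because
$\nu\in\{0,1\}$. To see this, let $M=\R^n/\Gamma$ with $\Gamma$ nontrivial. Then
$\Gamma$ is infinite, since it acts freely. For each $N$, a Euclidean ball of radius
$l+C_N$ contains $N$ disjoint translates of a fundamental domain for $B^g_l(p)$. So
$\nu\le1/N$ for every $N$.

It remains to treat Case 1, for which we use the notation of Section 3.

\begin{lem}\label{scalar}
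Let $\kappa=(n-1)(n-2)(1-\beta^2)|\Sp|$. As $T\to\infty$,
\[
\int_{\Omega_T}R_g\,d\mu_g=(\kappa+o(1))\,I_{n-2}(T).
\]
\end{lem}

\begin{proof}
Put $t=T+s$ and $U=w+t-\log a(T)$. Then $U$ is smooth,
$g=a(T)^2e^{2U}(ds^2+g_{\Sp})$, and
\[
R_g\,d\mu_g=(n-1)\,a(T)^{n-2}e^{(n-2)U}
\big(n-2-2\Delta U-(n-2)|\nabla U|^2\big)\,ds\,d\theta .
\]
For $\chi\in C_c^\infty(\R)$, integration by parts gives
\begin{multline}\label{weak}
a(T)^{2-n}\int\chi(s)R_g\,d\mu_g\\
=(n-1)\int e^{(n-2)U}\Big((n-2)\big(1+|\nabla U|^2\big)\chi+2\chi'\,\partial_sU\Big).
\end{multline}

Now $U=h+\log\big(a(T+s)/a(T)\big)$. By \eqref{metric}, the second term converges to
$\beta s$ and its derivative converges to $\beta$, uniformly for bounded $s$. The first
term is controlled by Proposition \ref{key} with $q=n-2$ and $p=1,2$, which is allowed
because $n>2$. So the right side of \eqref{weak} converges to
\[
(n-1)|\Sp|\int e^{(n-2)\beta s}\big((n-2)(1+\beta^2)\chi+2\beta\chi'\big)\,ds
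=\kappa\int\chi\,e^{(n-2)\beta s}\,ds .
\]
Since $R_g\ge0$, we may approximate the indicator function of $[0,1]$ from above and
below by such $\chi$. Using $a(T+s)/a(T)\to e^{\beta s}$ once more, we obtain
\[
\int_{Q_T}R_g\,d\mu_g=(\kappa+o(1))\int_T^{T+1}a^{n-2}\,dt .
\]
As $I_{n-2}(T)\to\infty$, summing over $Q_{T-1},Q_{T-2},\dots$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Lemma \ref{scalar} and \eqref{sum2},
\[
L(T)^{2-n}\int_{\Omega_T}R_g\,d\mu_g\to(n-1)(1-\beta^2)\beta^{n-3}|\Sp| .
\]
By \eqref{balls} and $R_g\ge0$, the quantity $l^{2-n}\int_{B^g_l(p)}R_g\,d\mu_g$ has the
same limit. Since $\nu=\beta^{n-1}$, this limit is
$(n-1)(\nu^{\frac{n-3}{n-1}}-\nu)|\Sp|$ for $n>3$ and $8\pi(1-\nu)$ for $n=3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
We must exclude Case 1. There $g$ is not flat, so $\nu<1$ by the rigidity in the
Bishop--Gromov theorem. Hence $\beta<1$ and $\kappa>0$.

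Take $T=T(l/2)$. For large $l$, \eqref{balls} gives
$B^g_{l/4}(p)\subset\Omega_T\subset B^g_l(p)$. The Bishop--Gromov inequality then yields
$V_g(B^g_l(p))\le4^nV_g(\Omega_T)$. Also $a\le L$ implies
$I_n(T)\le L(T)^2I_{n-2}(T)$. By Lemma \ref{scalar} and \eqref{volume},
\[
\mathcal K(l)\ge4^{1-n}\,
\frac{(\kappa+o(1))\,L(T)^2I_{n-2}(T)}{(|\Sp|+o(1))\,I_n(T)}
\ge\frac{4^{1-n}\kappa}{|\Sp|}+o(1).
\]
This contradicts $\liminf_{l\to\infty}\mathcal K(l)=0$.
\end{proof}

\end{document}
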